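# Limit laws and the bootstrap in functional kernel regression without mixing or ergodicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the model $Y=r(X)+\varepsilon$ with a Hilbert space-valued response, a predictor in a separable metric space and martingale difference errors. The regression operator is estimated at the current predictor, as in forecasting, and the dependence among the predictors is arbitrary. We show that a local average over the most recent neighbours is asymptotically Gaussian and that the naive and the wild bootstrap are valid for it. Second moments suffice, and the fraction of the neighbours that is used may tend to zero arbitrarily slowly. The result covers every square integrable stationary time series.

For the ordinary local average we determine all possible limit laws. They are the laws with finite variance that are 1-excessive for an Ornstein–Uhlenbeck semigroup, and each of them occurs for stationary ergodic data. It follows that the worst asymptotic coverage of the usual 95% interval is about 52.7%, and that the critical value 1.96 has to be replaced by 3.04. Finally, a check against a pilot sample gives confidence balls which are always valid and use nearly all neighbours when the data are regular.

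---

Kernel methods for functional data are surveyed by Ferraty and Vieu (2006). Their bootstrap was justified by Ferraty, Van Keilegom and Vieu (2010, 2012) for independent data and by Zhu and Politis (2017) for mixing data. Mixing is hard to verify and fails for some simple processes, so Laïb and Louani (2010) proposed a framework of stationary ergodic data. In this framework Krebs (2018) obtained a Gaussian limit and the consistency of the naive and the wild bootstrap for a Hilbert space-valued response.

The framework requires much more than ergodicity. The small ball probabilities given the past have to factorize and their averages have to converge, so that the number of observations in a shrinking ball obeys a law of large numbers. The other limit theorems known to us also restrict the dependence of the predictors. They use mixing (Neumann and Kreiss, 1998; Masry, 2005; Cattaneo, Masini and Underwood, 2022) or the recurrence structure of a Markov chain (Karlsen and Tjøstheim, 2001).

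This leaves two questions. Is asymptotically exact inference possible without any such restriction? And how does the usual estimator behave when the restriction is dropped?

We answer both for the value of $r$ at the current predictor, which is the one-step forecast. The choice of this target is necessary, since an unrestricted sample may stay away from any given point. We assume only identically distributed pairs, a finite second moment and the Markov-type conditions of Krebs (2018) on the first two conditional moments. We need no continuity of $r$ or of the error covariance, no decay of eigenvalues and no factorization of small ball probabilities. The limit theorems are centred at the local mean of $r$, and the bias is bounded separately.

The main idea is a counting argument. Looking back from the current date, the errors of the neighbours may be biased, because they may have caused the process to be where it is. Looking forward from the start of a window, they are martingale differences. If a window consists of the last fraction $\delta$ of the neighbours, then at most $1/(1-\delta)$ windows are started per forecast. So the backward law is at most $1/(1-\delta)$ times a forward law.

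The closest earlier work is that of Morvai, Yakowitz and Algoet (1997). They average over the last recurrences of the quantized past, read these recurrences forwards, and prove weak consistency for every stationary series. Kulkarni, Posner and Sandilya (2002) prove consistency for arbitrary predictor processes. Delattre and Gaïffas (2011) obtain risk bounds with a random rate under martingale errors, and use mixing to identify that rate. These papers give no limit laws. Work on adaptively collected data treats a target fixed in advance, and either assumes the stability of Lai and Wei (1982) or modifies the estimator (Deshpande et al., 2018; Leiner et al., 2026).

We also borrow some devices. A uniformly random date is standard in online learning. The link between excessive measures and stopping rules goes back to Rost (1971), and square root boundaries were studied by Breiman (1967). Example 1.2 uses the binary search familiar from Littlestone (1988).

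Section 1 introduces the notation and the hypotheses, Section 2 states the results and Section 3 proves them. The Appendix constructs the ergodic examples.

## 1 Notations and hypotheses

Let $(\mathcal E,d)$ be a complete separable metric space. A separable pseudometric space is reduced to this case by identifying points at distance zero and completing. Let $\mathcal H$ be a separable Hilbert space. We write $\|\cdot\|_1$ for the trace norm and $\gamma_A$ for the centred Gaussian law on $\mathcal H$ with covariance operator $A$.

The data are a triangular array $(X_{n,i},Y_{n,i})$, $1\le i\le n$, and we usually omit the index $n$. Each row carries a filtration $(\mathcal G_i)$ such that $X_i$ is $\mathcal G_{i-1}$-measurable and $Y_i$ is $\mathcal G_i$-measurable.

**(A1)** All pairs have the law of a fixed pair $(X,Y)$ with $\mathbb E\|Y\|^2<\infty$.

Let $\mu$ be the law of $X$. Put $r(x)=\mathbb E[Y\mid X=x]$, $\varepsilon=Y-r(X)$, $\varepsilon_i=Y_i-r(X_i)$ and $\Sigma(x)=\mathbb E[\varepsilon\otimes\varepsilon\mid X=x]$.

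**(A2)** $\mathbb E[\varepsilon_i\mid\mathcal G_{i-1}]=0$ and $\mathbb E[\varepsilon_i\otimes\varepsilon_i\mid\mathcal G_{i-1}]=\Sigma(X_i)$.

Neighbours are defined by a *grouping* of the dates. Date $t$ receives a label $a_t\in\{1,\dots,n\}$ and a centre $z_t\in\mathcal E$. Both are $\mathcal G_{t-1}$-measurable, and dates with the same label have the same centre. Let $M$ be the number of groups and let $N_t=\#\{i<t:a_i=a_t\}$.

The forecast is made at a date $T$ which is uniform on $\{1,\dots,n\}$ and independent of the data. A statement about $T$ thus concerns the average over all forecast dates. For stationary data it is also a statement about the last date $n$, if the procedure is run on the last $T$ observations. Corollary 2.6 removes this randomization for fixed partitions.

**(A3)** $\mathbb EM=o(n)$, and $d(X_T,z_T)\to0$ in probability.

Each group has at most $k$ dates with $N_t<k$. Hence
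$$\mathbb P(N_T<k)\le k\,\mathbb EM/n, \tag{1.1}$$
and $N_T\to\infty$ in probability. The next example shows that (A3) only restricts the bandwidth.

**Example 1.1.** (a) The *net rule* with bandwidth $h=h_n$ assigns $t$ to the oldest group whose centre is within distance $h$ of $X_t$. If there is none, it opens a new group with centre $X_t$. Let $F_x(h)=\mathbb P(d(x,X)\le h)$. The balls of radius $h/2$ around the centres are disjoint, so at most $1/u$ centres $z$ have $F_z(h/2)\ge u$. Therefore
$$\mathbb EM\le 1/u+n\,\mathbb P(F_X(h/2)<u).$$
Taking $u=C/n$ with $C$ large shows that (A3) holds if $h\to0$ and $nF_X(h/2)\to\infty$ in probability. Every law admits such bandwidths, since $F_X(h)>0$ a.s.

(b) Let $(Y_i)_{i\in\mathbb Z}$ be *any* square integrable stationary sequence in $\mathcal H$. Take $X_i=(Y_{i-1},Y_{i-2},\dots)$ and $d(x,y)=\sum_l2^{-l}(1\wedge\|x_l-y_l\|)$. Then (A1) and (A2) hold automatically, and $r(X_i)$ is the conditional mean of $Y_i$ given the entire past. The net rule may be run with $d$ truncated after $p_n\to\infty$ lags, and (A3) holds if $h\to0$ slowly enough.

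For a *window length* $k\le N_T$, let $I(k)$ be the set of the last $k$ dates before $T$ in the group of $T$. Define
$$\hat r_k=\frac1k\sum_{i\in I(k)}Y_i,\qquad \bar r_k=\frac1k\sum_{i\in I(k)}r(X_i),\qquad Z_k=\sqrt k\,(\hat r_k-\bar r_k),$$
with the value $0$ if $k=0$. The *full window* $k=N_T$ gives the ordinary box kernel estimator for the grouping. A *recent window* has length $k=k(N_T)$, where $k(j)=\min\{\lfloor w(j)\rfloor,\kappa_n\}$, $k(0)=0$, and the following holds.

**(A4)** $w(j)\to\infty$, and $w(j)/j\le1$ is nonincreasing with limit $\delta\in[0,1)$. The cap $\kappa_n\in\mathbb N\cup\{\infty\}$ tends to infinity.

For instance, $w(j)=j/\log\log(j+16)$ has $\delta=0$.

The bootstrap uses the residuals $\hat\varepsilon_i=Y_i-\hat r_k$, $i\in I(k)$. The *naive bootstrap* draws $\varepsilon_i^*$ independently and uniformly from them. The *wild bootstrap* sets $\varepsilon_i^*=V_i\hat\varepsilon_i$, with i.i.d. multipliers that are independent of the data and have a fixed law with mean 0 and variance 1. In both cases $Z_k^*=k^{-1/2}\sum_{i\in I(k)}\varepsilon_i^*$.

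For $\alpha\in(0,1)$ let $q^*$ be the conditional $(1-\alpha)$-quantile of $\|Z^*_k\|$. The confidence ball $\mathcal B_k(\alpha)$ is the closed ball with centre $\hat r_k$ and radius $q^*/\sqrt k$. It is $\mathcal H$ if $k=0$.

The second example explains why we use groups, and why we do not estimate at a fixed point.

**Example 1.2.** Let $\mathcal E=\mathbb R/\mathbb Z$, $h\to0$ and $nh\to\infty$. Let the kernel $K\ge0$ be continuous on its support $[0,1]$, with $K(1)>0$. There is an array with stationary ergodic rows, uniform predictors, $r=0$ and standard normal errors independent of the past, such that
$$\frac{\sum_{i<T}K(d(X_i,X_T)/h)\,Y_i}{\sum_{i<T}K(d(X_i,X_T)/h)}\longrightarrow\frac{K(1)\,\mathbb E[\varepsilon^+]}{K(0)+K(1)/2}>0$$
in probability. Moreover, all $n$ predictors lie on a uniformly placed arc whose length tends to 0. The details are in the Appendix.

## 2 Main results

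Let $\Gamma(dx,du)=\mu(dx)\,\gamma_{\Sigma(x)}(du)$.

**Theorem 2.1 (Asymptotic normality).** *Assume (A1)–(A4) and let $k$ be the recent window. Then, for every closed set $F\subseteq\mathcal E\times\mathcal H$,*
$$\limsup_{n\to\infty}\mathbb P\big((X_T,Z_k)\in F\big)\le\frac{\Gamma(F)}{1-\delta}. \tag{2.1}$$
*In particular, $(X_T,Z_k)\Rightarrow\Gamma$ if $\delta=0$.*

**Theorem 2.2 (Bootstrap).** *Assume (A1)–(A3) and consider either bootstrap.*

*(a) Let $k\le N_T$ be any data-dependent window length with $k\to\infty$ in probability. Then $\hat r_k-r(X_T)$ and $\bar r_k-r(X_T)$ tend to 0 in probability. So does the bounded Lipschitz distance between the conditional law of $Z_k^*$ and $\gamma_{\Sigma(X_T)}$.*

*(b) Assume also (A4) and $\Sigma(X)\ne0$ a.s., and let $k$ be the recent window. Then*
$$\limsup_{n\to\infty}\mathbb P(\bar r_k\notin\mathcal B_k(\alpha))\le\frac{\alpha}{1-\delta}.$$
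*If $\delta=0$, then $\mathbb P(\bar r_k\in\mathcal B_k(\alpha))\to1-\alpha$.*

Since the array is arbitrary, these limits are uniform over all dependence structures satisfying (A1) and (A2), for the net rule with a given bandwidth as in Example 1.1.

The bias is handled in the usual way. Suppose that $\|r(x)-r(y)\|\le L\,d(x,y)^\beta$ and use the net rule, so that $\|\bar r_k-r(X_T)\|\le L(2h)^\beta$. If $\kappa_nh^{2\beta}\to0$, we can replace $\bar r_k$ by $r(X_T)$ in both theorems.

Alternatively, take $w(j)=j/2$ and $\kappa_n=\infty$, and add $L(2h)^\beta$ to the radius of $\mathcal B_k(\alpha/2)$. This ball covers $r(X_T)$ with asymptotic probability at least $1-\alpha$. By (1.1) its radius is $O_{\mathbb P}(h^\beta+\sqrt{\mathbb EM/n})$. On $[0,1]^p$ we have $M=O(h^{-p})$, which gives $n^{-\beta/(2\beta+p)}$. For $\beta\le1$ this is the minimax rate for independent data (Stone, 1982).

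We turn to the full window. Fix a covariance operator $A$. For a law $\pi$ on $\mathcal H$ and $\theta\in(0,1)$, let $\pi^\theta$ be the law of $\sqrt{1-\theta}\,U+\sqrt\theta\,G$, where $U\sim\pi$ and $G\sim\gamma_A$ are independent. Let $\mathcal P(A)$ be the set of laws with finite second moment such that
$$(1-\theta)\,\pi\le\pi^\theta\quad\text{as measures, for all }\theta\in(0,1). \tag{2.2}$$
With $1-\theta=e^{-t}$, this is an excessiveness condition with rate 1 for the Ornstein–Uhlenbeck semigroup. Clearly $\gamma_A\in\mathcal P(A)$.

**Theorem 2.3 (All limit laws).** *(a) Under (A1)–(A3), the sequence $(X_T,Z_{N_T})$ is tight. Each subsequential limit has the form $\mu(dx)\pi_x(du)$, with $\pi_x\in\mathcal P(\Sigma(x))$ for $\mu$-almost all $x$.*

*(b) Conversely, let $\pi\in\mathcal P(A)$, $h\to0$ and $nh\to\infty$. There is an array with stationary ergodic rows, uniform predictors on $\mathbb R/\mathbb Z$, $r=0$ and errors of law $\gamma_A$ independent of the past, such that $(X_T,Z_{N_T})\Rightarrow\mu\otimes\pi$ under the net rule. With probability tending to one, $\hat r_{N_T}$ equals the Nadaraya–Watson estimator at $X_T$ with bandwidth $h$, for every kernel supported in $[0,1]$ with $K(0)>0$. The same holds with $T$ replaced by $n$.*

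Part (a) shows in particular that no iterated logarithm appears, although $N_T$ may depend on the errors in an arbitrary way.

**Corollary 2.4 (Exact size).** *Assume (A1)–(A3). Let $v\in\mathcal H$ satisfy $\langle\Sigma(X)v,v\rangle>0$ a.s., and let $\hat\sigma^2$ be the mean of $\langle\hat\varepsilon_i,v\rangle^2$ over the full window. For every $c>1$,*
$$\limsup_{n\to\infty}\mathbb P\big(|\langle Z_{N_T},v\rangle|>c\,\hat\sigma\big)\le c\,e^{(1-c^2)/2}. \tag{2.3}$$
*The bound is attained as a limit by an array with stationary ergodic rows. Both statements remain true if $c\hat\sigma$ is replaced by the bootstrap quantile of $|\langle Z^*_{N_T},v\rangle|$ at level $\mathbb P(|\mathcal N(0,1)|\le c)$.*

The right-hand side of (2.3) is about $0.473$ for $c=1.96$, and equals $0.05$ for $c\approx3.035$.

A recent window discards data, and the critical value 3.04 lengthens the interval. Both losses can be avoided for regular data without giving up validity for the rest. Fix $\eta\in(0,1/2)$ and put $m=\lfloor\eta n\rfloor$. Let $J$ be the number of dates in $\{1,\dots,m\}$ that belong to the group of $T$. The event
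$$R_n=\{T>m,\ 2J\le N_T<J/\eta\}$$
requires that this group has not outgrown the size predicted by the pilot period. On $R_n$ put $k=N_T-J$ and $\mathcal B=\mathcal B_k(\alpha)$. Otherwise let $k$ be a recent window with $\delta=0$ and put $\mathcal B=\mathcal B_k(2\eta\alpha)$.

**Theorem 2.5.** *Assume (A1)–(A4) and $\Sigma(X)\neq0$ a.s. Then $\limsup_n\mathbb P(\bar r_k\notin\mathcal B)\le\alpha$. If in addition*
$$(N_T/J-T/m)\,\mathbf 1\{T>m\}\to0\quad\text{in probability}, \tag{2.4}$$
*then $\mathbb P(R_n)\to1-2\eta$, and $k/N_T=1-m/T+o_{\mathbb P}(1)$ on $R_n$. Condition (2.4) holds for i.i.d. data under the net rule.*

Condition (2.4) is a local law of large numbers, like the ergodicity criterion of Laïb and Louani (2010). Here it affects only the size of the ball.

**Corollary 2.6 (The last date).** *Assume (A1)–(A3) and stationary rows. Let the groups be the cells of a deterministic partition into $M_n$ sets with fixed centres. Let $\kappa_n\to\infty$ and $\kappa_nM_n=o(n)$. Then the conclusions of Theorems 2.1 and 2.2 for $\delta=0$ hold with $T$ replaced by $n$ and $k=\min\{N_n,\kappa_n\}$.*

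## 3 Technical results

Let $\mathcal T$ be the class of bounded functions $f:\mathcal E\times\mathcal H\to[0,\infty)$ which are uniformly Lipschitz in $x$ and have three bounded derivatives in $u$. We use three standard facts.

First, the indicator of a closed set is a decreasing limit of functions in $\mathcal T$. Indeed, cover the complement by countably many products of balls whose doubles avoid the set. Then take the products $\prod_{i\le l}(1-f_i)$ of the corresponding bump functions $f_i$.

Second, $\Sigma$ can be approximated in $L^1(\mu)$ by bounded Lipschitz maps $\Lambda$ from $\mathcal E$ to the positive trace class operators. To see this, approximate by simple functions and then smooth the indicators.

Third, let $F:\mathcal H\to\mathbb R$ have second and third derivatives bounded by 1, and let $\xi$ be centred with covariance $A$. Gaussian interpolation and Taylor's formula give
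$$\Big|\int F\,d\gamma_A-\int F\,d\gamma_B\Big|\le\tfrac12\|A-B\|_1, \tag{3.1}$$
$$\Big|\mathbb EF(\xi)-\int F\,d\gamma_B\Big|\le C\Big(\|A-B\|_1+\mathbb E\big[\|\xi\|^2(1\wedge\|\xi\|)\big]+(\operatorname{tr}B)^{3/2}\Big). \tag{3.2}$$

Hypotheses (A1)–(A3) are in force throughout this section.

### General results

We write $\operatorname{av}_k$ for the average over $i\in I(k)$. The first lemma is F. Riesz's one-sided maximal inequality, applied within each group.

**Lemma 3.1.** *For random variables $\xi_i\ge0$ and $\lambda>0$, we have $\mathbb P(\max_{1\le k\le N_T}\operatorname{av}_k\xi_i>\lambda)\le\mathbb E\xi_T/\lambda$.*

*Proof.* Call a member of a group bad if some run of consecutive members ending at it has average larger than $\lambda$. Choose such a run for the last bad member, then for the last bad member before this run, and so on. These disjoint runs cover all bad members, so their number is at most $\lambda^{-1}$ times the sum of the $\xi_i$ over the group. The event in question occurs only if $T$ is the successor of a bad member. Sum over the groups and divide by $n$. ∎

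**Lemma 3.2.** *Let $k\le N_T$ be random with $k\to\infty$ in probability. Let $\varphi$ and $\zeta_i$ take values in a separable Banach space.*

*(i) If $\mathbb E\|\varphi(X)\|^p<\infty$ with $p\in\{1,2\}$, then $\operatorname{av}_k\|\varphi(X_i)-\varphi(X_T)\|^p\to0$ in probability.*

*(ii) If the $\zeta_i$ are martingale differences with a fixed integrable law, then $\operatorname{av}_k\zeta_i\to0$ in probability.*

*Proof.* (i) Approximate $\varphi$ in $L^p(\mu)$ by a bounded Lipschitz map $\varphi'$, and put $\xi_i=\|\varphi(X_i)-\varphi'(z_i)\|$. On $I(k)$ we have $\|\varphi(X_i)-\varphi(X_T)\|\le\xi_i+\xi_T$. By (A3), $\limsup_n\mathbb E\xi_T^p$ can be made arbitrarily small. Apply Lemma 3.1.

(ii) Approximate $\zeta_i$ in $L^1$ by a simple function of $\zeta_i$ and subtract its conditional mean. By Lemma 3.1 it suffices to treat the resulting bounded finite-dimensional differences. So we may assume that the $\zeta_i$ are real martingale differences with $|\zeta_i|\le1$.

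Let $\xi_i$ be $l^{-1}$ times the sum of the $\zeta_t$ over the first $l$ dates $t\ge i$ in the group of $i$, as far as they exist. These dates are selected predictably, so $\mathbb E\xi_i^2\le1/l$. Moreover, $|\operatorname{av}_k\zeta_i-\operatorname{av}_k\xi_i|\le2l/k$. Apply Lemma 3.1 to $|\xi_i|$, and let $n\to\infty$ and then $l\to\infty$. ∎

The next lemma treats windows that are read forwards. A *block* $p$ consists of three items:

- a deterministic length $k_p$;
- a start $\sigma_p\in\{1,\dots,n,\infty\}$ with $\{\sigma_p=t\}\in\mathcal G_{t-1}$;
- a random function $F_p:\mathcal H\to[0,\infty)$ which is $\mathcal G_{t-1}$-measurable on $\{\sigma_p=t\}$.

Its members are the first $k_p$ dates $t\ge\sigma_p$ in the group of $\sigma_p$, as far as they exist. It is *complete* if it has $k_p$ members. In that case $Z_p=k_p^{-1/2}\sum_{t\in p}\varepsilon_t$.

**Lemma 3.3.** *Consider finitely many blocks with $k_p\ge k_0$. Suppose that the $F_p$ and their first three derivatives are bounded by $C_0$, and that $\sum_{p\ni t}1/k_p\le D$ for every date $t$. Then, for every $\Lambda$ as above,*
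$$\frac1n\sum_p\mathbb E[F_p(Z_p);\,p\text{ complete}]\le\frac1n\sum_p\mathbb E\Big[\int F_p\,d\gamma_{\Lambda(z_{\sigma_p})};\,\sigma_p\le n\Big]+CC_0D\,e_n,$$
*where*
$$e_n=\mathbb E\|\Sigma(X_T)-\Lambda(z_T)\|_1+\mathbb E\big[\|\varepsilon\|^2(1\wedge k_0^{-1/2}\|\varepsilon\|)\big]+k_0^{-1/2}\sup_x(\operatorname{tr}\Lambda(x))^{3/2}.$$

*Proof.* We use Lindeberg's method. Fix $p$. For $t\ge\sigma_p-1$, let $S_t$ be $k_p^{-1/2}$ times the sum of the errors of its members up to date $t$, and let $l_t$ be the number of members still missing. Put
$$W_t=\int F_p(S_t+u)\,\gamma_{l_t\Lambda(z_{\sigma_p})/k_p}(du).$$
The initial value of $W$ is $\int F_p\,d\gamma_{\Lambda(z_{\sigma_p})}$. Its final value $W_n$ is nonnegative and equals $F_p(Z_p)$ if $p$ is complete.

The process changes only on the event $\{t\in p\}\in\mathcal G_{t-1}$. There a Gaussian summand with covariance $\Lambda(z_t)/k_p$ is replaced by $\varepsilon_t/\sqrt{k_p}$. By (A2) and (3.2), the conditional mean of this change is at most $CC_0/k_p$ times
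$$\|\Sigma(X_t)-\Lambda(z_t)\|_1+\mathbb E\big[\|\varepsilon_t\|^2(1\wedge k_0^{-1/2}\|\varepsilon_t\|)\mid\mathcal G_{t-1}\big]+k_0^{-1/2}\sup_x(\operatorname{tr}\Lambda(x))^{3/2}.$$
Sum over $p$, using the bound $D$, and then over $t$. ∎

By (A1) and (A3), $e_n$ vanishes if we let $n\to\infty$, then $k_0\to\infty$, and then $\Lambda\to\Sigma$ in $L^1(\mu)$. We always take limits in this order.

### Results on the estimates

*Proof of Theorem 2.1.* Fix $f\in\mathcal T$ and $\delta'\in(\delta,1)$. Take $k_0$ so large that $k(j)\ge k_0$ implies $w(j)\le\delta'j$.

For each label $a$ and each $j<n$ with $k(j)\ge k_0$, define a block $(a,j)$ of length $k(j)$. It starts at member number $j-k(j)+1$ of group $a$, and its function is $f(z,\cdot)$, where $z$ is the centre of the group. If $a_t=a$ and $N_t=j$, then this block is complete and is the recent window at date $t$. Distinct dates give distinct blocks.

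A group with $L$ members starts the block $(a,j)$ only if $(1-\delta')j\le j-k(j)<L$. So it starts at most $L/(1-\delta')$ blocks.

Next we bound the overlap. Member number $l$ belongs to $(a,j)$ only if $j-k(j)<l\le j$. Let $j^*$ be the largest such $j$. There are at most $k(j^*)$ such values, and each satisfies $(1-\delta')j^*<j\le j^*$. By (A4), $w(j)\ge(1-\delta')w(j^*)$, and hence $k(j)\ge(1-\delta')k(j^*)/2$. So we can take $D=2/(1-\delta')$.

Lemma 3.3 now gives
$$\mathbb E[f(z_T,Z_k);\,k\ge k_0]\le\frac1{1-\delta'}\,\mathbb E\int f(z_T,u)\,\gamma_{\Lambda(z_T)}(du)+C\,e_n.$$
Pass to the limit with (A3) and (3.1), and then let $\delta'\downarrow\delta$. We obtain $\limsup_n\mathbb Ef(X_T,Z_k)\le(1-\delta)^{-1}\int f\,d\Gamma$. This implies (2.1) by approximation. For $\delta=0$, weak convergence follows from the portmanteau theorem. ∎

For $\mathcal H$-valued martingale differences $\zeta_i$, let $Z^\zeta=N_T^{-1/2}\sum_{i\in I(N_T)}\zeta_i$.

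**Lemma 3.4.** *(i) $\mathbb P(\|Z^\zeta\|>c)\le4c^{-2}\,\mathbb E\|\zeta_T\|^2$.*

*(ii) If $\|\zeta_i\|\le b$ for all $i$, then $\mathbb E\|Z^\zeta\|^4\le Cb^4$.*

*Proof.* Let $S_{a,j}$ be the sum of the $\zeta_i$ over the first $j$ members of group $a$.

(i) At most $c^{-2}\max_j\|S_{a,j}\|^2$ indices $j\geq1$ satisfy $\|S_{a,j}\|^2>c^2j$. Apply Doob's inequality to the martingale $\sum_{i\le t}\zeta_i\mathbf 1\{a_i=a\}$ and sum over $a$.

(ii) Consider the sum over all groups of $\|S_{a,j}\|^4/(j+1)$, where $j$ is the current size of the group. This process starts at 0 and is nonnegative. At date $t$ write $j=N_t$, $S=S_{a_t,j}$ and $y_t=\|S\|^2/(j+1)$. We have
$$\mathbb E[\|S+\zeta_t\|^4\mid\mathcal G_{t-1}]\le\|S\|^4+10b^2\|S\|^2+2b^4.$$
So the conditional mean of the increment of the process is at most
$$-\tfrac12y_t^2+10b^2y_t+b^4\le-\tfrac14y_t^2+101b^4.$$
Summing over $t$ gives $\mathbb Ey_T^2\le404b^4$. Finally, $\|Z^\zeta\|^2\le2y_T$. ∎

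**Lemma 3.5.** *Let $\pi$ satisfy (2.2) and $\liminf_{c\to\infty}c^2\pi(\|u\|>c)=0$. Then, for $v\in\mathcal H$, $\sigma^2=\langle Av,v\rangle$ and $c>1$,*
$$\pi(|\langle u,v\rangle|>c\sigma)\le c\,e^{(1-c^2)/2}.$$
*In particular, $\pi\in\mathcal P(A)$. If $\sigma>0$, then $\langle u,v\rangle$ has a density under $\pi$.*

*Proof.* If $\sigma=0$, then (2.2) shows that $s^2\pi(|\langle u,v\rangle|>s)$ is nondecreasing in $s$, and so it vanishes. Otherwise we project and rescale, and may assume that $\mathcal H=\mathbb R$ and $A=v=1$. Then $\pi$ has a density by (2.2).

Let $\mathcal Af=\frac12f''-\frac12uf'+f$. For smooth, compactly supported $f\ge0$, we integrate $f$ against (2.2) and differentiate at $\theta=0$. This yields
$$\int\mathcal Af\,d\pi\ge0. \tag{3.3}$$
Since $\pi$ has a density, mollification extends (3.3) to compactly supported $f\ge0$ with a Lipschitz derivative.

Let $\phi$ be the standard normal density and $Q(u)=u^2-1$. Put $p=c\phi(c)/\phi(1)=ce^{(1-c^2)/2}<1$. On $[1,\infty)$ define
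$$R(u)=\begin{cases}p\,(\phi(1)-u\phi(u)),&u\le c,\\(1-p)\,u\phi(u),&u\ge c,\end{cases}\qquad\omega(u)=\int_1^u\frac{2R}{Q^2\phi}.$$
The function $R$ is continuous and nonnegative, and $R'=(p-\mathbf 1\{u>c\})Q\phi$. It has a double zero at 1, so $R/Q^2$ is smooth there. For $u\ge c$, $\omega$ equals a constant minus $(1-p)/Q$.

Let $\psi$ be the even function which equals $Q\omega$ on $[1,\infty)$ and vanishes on $[-1,1]$. Then $\psi\ge0$, $\psi'$ is Lipschitz, and $\psi$ is a quadratic polynomial for $u\geq c$. As $\mathcal AQ=0$, we find for $u>1$, $u\neq c$, that
$$\mathcal A\psi=\frac{(Q^2\phi\,\omega')'}{2Q\phi}=p-\mathbf 1\{u>c\}.$$
Hence $\mathcal A\psi\le p-\mathbf 1\{|u|>c\}$ almost everywhere on $\mathbb R$.

Take a smooth cutoff $0\le\chi\le1$ which equals 1 on $[-1,1]$ and 0 outside $[-2,2]$. Apply (3.3) to $\psi(u)\chi(u/s)$. The terms with derivatives of $\chi$ are $O(s^2)$ and vanish for $|u|\le s$. Thus
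$$0\le\int\chi(u/s)\,(p-\mathbf 1\{|u|>c\})\,\pi(du)+Cs^2\pi(|u|>s).$$
Letting $s\to\infty$ along a suitable sequence proves the bound.

In the original space the bound gives $\int\langle u,v\rangle^2d\pi\le C\langle Av,v\rangle$. Summing over an orthonormal basis shows that the second moment is finite. ∎

*Proof of Theorem 2.3.* Part (b) is proved in the Appendix. For (a), write $Z=Z_{N_T}$.

*Tightness and tails.* Apply Lemma 3.4(i) to the errors and to their projections on the tail coordinates of a basis. This shows that $Z$ is tight.

Next split $\varepsilon_i$ into the conditionally centred versions of $\varepsilon_i\mathbf 1\{\|\varepsilon_i\|\le b\}$ and $\varepsilon_i\mathbf 1\{\|\varepsilon_i\|>b\}$. The two parts of Lemma 3.4 give
$$c^2\,\mathbb P(\|Z\|>c)\le Cb^4c^{-2}+16\,\mathbb E[\|\varepsilon\|^2;\,\|\varepsilon\|>b].$$
So any subsequential limit $\Pi=\mu(dx)\pi_x(du)$ satisfies $c^2\Pi(\|u\|>c)\to0$. By Fatou's lemma, $\liminf_cc^2\pi_x(\|u\|>c)=0$ for almost all $x$. In view of Lemma 3.5, it remains to prove (2.2).

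*The inequality (2.2).* Fix $\theta\in(0,1)$, $f\in\mathcal T$, $k_0\ge2$ and $s\in[0,1)$. For $j<n$ put $i=i(j,s)=\lfloor(1-\theta)(j+s)\rfloor$ and $k=j-i$, so that $|k-\theta j|<1$. If $k\ge k_0$, define a block $(a,j)$ of length $k$ that starts at member number $i+1$ of group $a$. Its function is
$$F(u)=f\big(z,(S_{a,i}+\sqrt k\,u)/\sqrt j\big),$$
where $S_{a,i}$ is the sum of the first $i$ errors of the group. If $a_T=a$ and $N_T=j$, the block is complete and $F(Z_p)=f(z_T,Z)$.

Member number $l$ lies only in blocks with $l\le j<l/(1-\theta)$, and these have length at least $\theta l/2$. So we can take $D=2/(\theta(1-\theta))$.

Let $U=S_{a,i}/\sqrt i$, with $U=0$ if $i=0$. This is the full window statistic at the start of the block. Since $|k/j-\theta|<1/k_0$, we have $\int F\,d\gamma_{\Lambda(z)}\le\tilde f(z,U)$, where
$$\tilde f(x,u)=\int f(x,\sqrt{1-\theta}\,u+\sqrt\theta\,g)\,\gamma_{\Lambda(x)}(dg)+C_\Lambda\big(1\wedge k_0^{-1/2}(1+\|u\|)\big).$$
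For each $i$, the values $j+s$ with $i(j,s)=i$ form an interval of length at most $1/(1-\theta)$. So Lemma 3.3, integrated over $s$, yields
$$\mathbb E[f(z_T,Z);\,N_T\ge(k_0+1)/\theta]\le(1-\theta)^{-1}\,\mathbb E\tilde f(z_T,Z)+C\,e_n.$$
The function $\tilde f$ is bounded and continuous. Passing to the limit, we obtain
$$(1-\theta)\int f\,d\Pi\le\iint f(x,u)\,\pi_x^\theta(du)\,\mu(dx),$$
where $\pi_x^\theta$ is formed with $A=\Sigma(x)$.

This inequality extends to indicators of closed sets, and by regularity to all Borel sets. Hence $(1-\theta)\pi_x\le\pi_x^\theta$ for almost all $x$ and all rational $\theta$. Weak continuity in $\theta$ completes the proof. ∎

### Results on the bootstrap

**Lemma 3.6.** *Let $Z_n$ be $\mathcal H$-valued, let $R_n$ be events, and let $\Pi$ be a finite measure whose first marginal is a multiple of $\mu$. Suppose that $\limsup_n\mathbb P(R_n,(X_T,Z_n)\in F)\le\Pi(F)$ for closed $F$. Suppose also that $q_n-q(X_T)\to0$ in probability for a measurable $q$. Then, for continuous $\ell:\mathcal H\to\mathbb R$,*
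$$\limsup_n\mathbb P(R_n,\ \ell(Z_n)\ge q_n)\le\Pi(\ell(u)\ge q(x)).$$

*Proof.* Choose a continuous $q'$ with $\mu(|q-q'|>\lambda)<\lambda$. The closed set $\{\ell(u)\ge q'(x)-2\lambda\}$ gives the bound $\Pi(\ell(u)\ge q(x)-3\lambda)+C\lambda$. Let $\lambda\downarrow0$. ∎

*Proof of Theorem 2.2.* (a) Apply Lemma 3.2(i) to $r$ and $\Sigma$, and Lemma 3.2(ii) to $\varepsilon_i$ and $\varepsilon_i\otimes\varepsilon_i-\Sigma(X_i)$. This proves the consistency of $\bar r_k$ and $\hat r_k$. It also shows that $\operatorname{av}_k\|\hat\varepsilon_i-\varepsilon_i\|^2\to0$ and that $\hat\Sigma=\operatorname{av}_k\hat\varepsilon_i\otimes\hat\varepsilon_i$ satisfies $\|\hat\Sigma-\Sigma(X_T)\|_1\to0$, in probability.

Moreover, for every $b>0$,
$$k^{-1}\max_{i\in I(k)}\|\varepsilon_i\|^2\le b^2/k+\operatorname{av}_k\|\varepsilon_i\|^2\mathbf 1\{\|\varepsilon_i\|>b\}.$$
Together with Lemma 3.1, this gives $\rho_n:=k^{-1/2}\max_{i\in I(k)}\|\hat\varepsilon_i\|\to0$ in probability.

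Given the data, $Z_k^*$ is a sum of independent centred terms with total covariance $\hat\Sigma$. We replace them one at a time by Gaussian terms with the same covariances. For $F$ as in (3.2), this gives
$$\Big|\mathbb E^*F(Z_k^*)-\int F\,d\gamma_{\hat\Sigma}\Big|\le C\operatorname{tr}\hat\Sigma\,\Big(\rho_n+\mathbb E^*[V^2(1\wedge\rho_n|V|)]\Big),$$
where $V=1$ for the naive bootstrap. So, by (3.1), the bootstrap law converges weakly to $\gamma_A$ along any sequence of samples with $\hat\Sigma\to A$ and $\rho_n\to0$.

A subsequence argument makes this uniform over compact sets of operators $A$. Since the law of $\Sigma(X_T)$ is fixed, and therefore tight, (a) follows.

(b) If $A\ne0$, the norm has a continuous and strictly increasing distribution function on $[0,\infty)$ under $\gamma_A$. Let $q(x)$ be its $(1-\alpha)$-quantile for $A=\Sigma(x)$. The same compactness argument gives $q^*-q(X_T)\to0$ in probability.

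Apply Lemma 3.6 with $\Pi=\Gamma/(1-\delta)$ and $\ell=\|\cdot\|$ to obtain the upper bound. If $\delta=0$, applying it to $-\|\cdot\|$ and $-q^*$ gives the matching lower bound. ∎

*Proof of Corollary 2.4.* Let $\sigma^2(x)=\langle\Sigma(x)v,v\rangle$. By the previous proof, $c\hat\sigma$ and the bootstrap quantile both equal $c\sigma(X_T)+o_{\mathbb P}(1)$. So (2.3) follows along subsequences from Theorem 2.3(a) and Lemmas 3.5 and 3.6.

For equality take $\mathcal H=\mathbb R$ and $A=v=1$. Let $\pi$ have the density
$$\frac{(u^2-1)^+\phi(u)}{2\phi(1)}.$$
The operator $P_\theta f(u)=\mathbb Ef(\sqrt{1-\theta}\,u+\sqrt\theta\,G)$ is symmetric in $L^2(\gamma_1)$, and $P_\theta Q=(1-\theta)Q$. Hence $P_\theta(Q^+)\ge(P_\theta Q)^+=(1-\theta)Q^+$, which is (2.2). Since $\int_c^\infty Q\phi=c\phi(c)$, we have $\pi(|u|>c)=ce^{(1-c^2)/2}$. Apply Theorem 2.3(b). ∎

*Proof of Theorem 2.5.* Let $J_a$ be the pilot count of group $a$, and let $f\in\mathcal T$. For $k_0\le l\le n$, define a block $(a,l)$ of length $l$ with function $f(z,\cdot)$. It starts at the first date after $m$ with label $a$, provided that $J_a\le l<(1/\eta-1)J_a$. Otherwise it does not start. On $R_n\cap\{k\ge k_0\}$, the window at $T$ is one of these blocks, and distinct dates give distinct blocks.

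Group $a$ starts at most $(1/\eta-2)J_a+1$ blocks, each of length at least $J_a$. So we can take $D=1/\eta$, and Lemma 3.3 gives
$$\mathbb E[f(z_T,Z_k);\,R_n,\,k\ge k_0]\le\frac{1/\eta-2}n\sum_{i\le m}\mathbb E\int f(z_i,u)\,\gamma_{\Lambda(z_i)}(du)+C\Big(\frac{\mathbb EM}n+e_n\Big).$$
The right-hand side tends to $(1-2\eta)\int f\,d\Gamma$. On $R_n$ we have $k\ge N_T/2$, so $k\to\infty$ in probability and the quantiles converge as before.

By Lemma 3.6, the error probability on $R_n$ is asymptotically at most $(1-2\eta)\alpha$. By Theorem 2.2(b), the error probability on the complement is asymptotically at most $2\eta\alpha$. This proves the first claim. The second follows directly from (2.4), because $T/n$ is asymptotically uniform.

Finally, consider i.i.d. data and the net rule, and let $s=\lfloor\lambda n\rfloor$ with $0<\lambda<\eta$. The probability that date $t$ opens a group is nonincreasing in $t$, so after date $s$ it is at most $\mathbb EM/s\to0$.

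Condition on the first $s$ dates. Each group opened so far corresponds to a set $A_a$, in the sense that a later date joins it exactly when its predictor lies in $A_a$. On $\{T>m\}$, the point $X_T$ lies in one of these sets, say $A$, with probability tending to one. We have $n\mu(A)\to\infty$ in probability, since the sets with $n\mu(A_a)\le C$ have total mass at most $CM/n$.

The sets that contain more than $\sqrt\lambda\,n\mu(A_a)$ of the first $s$ predictors have total mass at most $\sqrt\lambda$, and the later counts are binomial. So, outside an event of probability $\sqrt\lambda+o(1)$,
$$\frac{N_T}{n\mu(A)}=\frac Tn+O(\sqrt\lambda),\qquad\frac J{n\mu(A)}=\eta+O(\sqrt\lambda).$$
Letting $\lambda\downarrow0$ proves (2.4). ∎

*Proof of Corollary 2.6.* Take $w(j)=\delta j$ with any $\delta\in(0,1)$. By (1.1), the recent window has length $\kappa_n$ with probability tending to one. So (2.1) holds for $k=\min\{N_T,\kappa_n\}$ and every $\delta>0$, and hence for $\delta=0$. The conclusions at date $T$ follow as before.

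By stationarity, the last $T$ observations have the same law as the first $T$. With probability tending to one, they contain $\kappa_n$ dates before $n$ in the cell of $X_n$. On this event they give the same window as the whole sample. ∎

## A Appendix

Both examples use the following construction on $\mathbb R/\mathbb Z$, with $r=0$ and i.i.d. Gaussian errors.

Time is divided into *sojourns*. Each has a base point, and successive base points differ by a fixed irrational number in $(4h,5h)$. The predictor equals the base point plus a displacement in $[-h/2,3h/2]$. The displacement and the decision to end the sojourn depend only on the errors already seen in this sojourn and on auxiliary variables drawn afresh for each sojourn. The length $\tau$ of a sojourn satisfies $20nh\le b\le\tau\le b'$, with deterministic $b$ and $b'=o(n)$.

The age of the sojourn, its past errors and its auxiliary variables form a Markov chain. We start this chain from its invariant law, which is the expected occupation measure of one sojourn divided by $\mathbb E\tau$. We choose the first base point independently and uniformly.

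The row is then stationary, each predictor is uniform, and each error is independent of the past. The row is also ergodic, because it is a factor of a tower over the product of a Bernoulli shift and an irrational rotation.

The sample meets at most $n/b+2$ sojourns. Their base points lie on an arc of length at most $5h(n/b+1)\le1/4+5h$. So, for large $n$, predictors from different sojourns are more than $2h$ apart. Since $b'=o(n)$, the sojourn containing $T$, or $n$, starts inside the sample with probability tending to one.

**Details on Example 1.2.** Let $\tau=b$ be deterministic, with $b/(nh)\to\infty$ and $b=o(n)$. Then all predictors lie on an arc whose length tends to 0.

Number the dates of a sojourn by $1,\dots,b$. Put $s_l=(-1)^l\operatorname{sign}\varepsilon_l$ and $y_i=h\sum_{l<i}4^{-l}s_l$. The displacement is $y_i$ for odd $i$ and $h+y_i$ for even $i$.

For $i<t$, the difference $y_t-y_i$ has the sign $s_i$ and modulus at most $2h4^{-i}$. Hence a date $i$ of the same parity as $t$ is always within distance $h$ of $X_t$, and its weight tends to $K(0)$ as $i\to\infty$. A date $i$ of the other parity is within distance $h$ exactly when $\varepsilon_i>0$, and its weight then tends to $K(1)$.

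The age of the current sojourn is independent of its errors and tends to infinity in probability. The law of large numbers gives the stated limit. ∎

**Proof of Theorem 2.3(b).** All displacements are zero. Each sojourn is then one group of the net rule, (A3) holds, and all nonzero kernel weights are equal.

Fix an integer $m$ and put $\rho=1+1/m$, $\theta=1-1/\rho$ and $L=m^2$. By (2.2), there is a measurable function $g:\mathcal H\to[0,1]$ with $\rho^{-1}\pi=g\,\pi^\theta$. Let $b$ be the least multiple of $m^L$ with $b\ge20nh$. Then the numbers $j_l=b\rho^l$, $0\le l\le L$, are integers.

Let $S_j$ be the sum of the first $j$ errors of a sojourn. Draw an auxiliary variable $U\sim\pi$ and put
$$\tilde S_j=\sqrt b\,U+S_j-S_b,\qquad j\ge b.$$
The sojourn can end only after $j_1,\dots,j_L$ steps. After $j_l$ steps, $1\le l<L$, it is continued with probability $g(\tilde S_{j_l}/\sqrt{j_l})$. After $j_L$ steps it ends. By induction,
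$$\mathbb P\big(\tau>j_l,\ \tilde S_{j_l}/\sqrt{j_l}\in\cdot\,\big)=\rho^{-l}\pi,\qquad0\le l<L.$$
In particular, $\mathbb E\tau=b+\sum_{l<L}\rho^{-l}(j_{l+1}-j_l)=b(1+m)$.

Let $f$ be 1-Lipschitz with $|f|\le1$. Up to an error $O(b'/n)$, the mean of $f(Z_{N_T})$ equals
$$\frac1{\mathbb E\tau}\,\mathbb E\sum_{0\le j<\tau}f(S_j/\sqrt j),$$
and the same is true at date $n$. We compare this with $\int f\,d\pi$ in three steps.

1. The ages $j<b$ have total weight $1/(1+m)$.
2. For $j\ge b$ we have $\|S_j-\tilde S_j\|/\sqrt j=\sqrt{b/j}\,\|U-S_b/\sqrt b\|$. This exceeds $m^{-1/3}$ for at most $bm^{2/3}\|U-S_b/\sqrt b\|^2$ ages. Since $\pi$ has a finite second moment, these ages have weight $O(m^{-1/3})$.
3. For $j_l\le j<j_{l+1}$ and given $\tau>j_l$, the variable $\tilde S_j/\sqrt j$ has the law $\pi^{\theta'}$ with $\theta'=1-j_l/j\le1/m$, where $\pi^0=\pi$. This law is within $O(m^{-1/2})$ of $\pi$ in the bounded Lipschitz distance.

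The total error is $O(m^{-1/3})$, uniformly in $b$ and $f$. Now let $m=m_n\to\infty$ so slowly that $m^L\le nh$ and $\rho^Lh\to0$. Then $b'=b\rho^L\le21nh\rho^L=o(n)$, and $Z_{N_T}\Rightarrow\pi$. The base point is uniform and independent of the state of the sojourn, so the joint limit is $\mu\otimes\pi$. ∎
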